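\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Chains of Unfoldings and a Polarized Partition Relation at Weakly
Compact Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hajnal proved that every measurable cardinal $\kappa$ satisfies
$\binom{\kappa^+}{\kappa}\to\binom{\alpha}{\kappa}_\tau$ for all
$\alpha<\kappa^+$ and $\tau<\kappa$. Chudnovsky announced in 1975 that weak
compactness is enough, and the case of infinitely many colours has remained
open. We show that, unless $0^\sharp$ exists, the relation fails at
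{\it every} weakly compact cardinal for $\alpha=\kappa^\omega$ and
$\tau=\omega$. Both parameters are optimal. The colouring is read off from
chains of embeddings that unfold smaller cardinals up to $\kappa$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

\noindent
Let $\kappa$ and $\tau$ be cardinals and let $\alpha<\kappa^+$. The
{\bf polarized partition relation}
$$\binom{\kappa^+}{\kappa}\to\binom{\alpha}{\kappa}_\tau$$
holds iff every $c:\kappa^+\times\kappa\to\tau$ is constant on some
$B\times A$, where $B\subseteq\kappa^+$ has order type $\alpha$ and
$A\subseteq\kappa$ has size $\kappa$. We abbreviate it to
$P(\kappa,\alpha,\tau)$.

\medskip
\noindent
Hajnal [Ha 70] proved $P(\kappa,\alpha,\tau)$ for measurable $\kappa$, all
$\alpha<\kappa^+$ and all $\tau<\kappa$. Chudnovsky [Ch 75] asserted the same
for weakly compact $\kappa$, without proof. Kanamori [Ka 78] and Wolfsdorf
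[Wo 80] supplied proofs for two colours. Baumgartner and Hajnal [BaHa 01]
handled all $\tau<\kappa$ when $\alpha=\kappa$. The strongest result we know of
is the following.

\begin{fact}[Jones {[Jo 06]}]\label{jones}
Let $\kappa$ be weakly compact, $\alpha<\kappa^+$ and $\tau<\kappa$. If $\tau$
is finite, or if $\alpha\leq\kappa^n$ for some $n<\omega$, then
$P(\kappa,\alpha,\tau)$ holds.
\end{fact}

\noindent
The remaining case, that of $\omega$ colours and $\alpha\geq\kappa^\omega$, is
posed as an open problem by Hajnal and Larson in [HaLa 10, Section 8]. We
answer it in the negative.

\medskip
\noindent
{\bf Theorem~\ref{main}.} Let $\kappa$ be inaccessible, with
$(\kappa^+)^L=\kappa^+$. There is $c:\kappa^+\times\kappa\to\omega$ such that,
whenever $B\subseteq\kappa^+$ has order type $\kappa^\omega$, the set
$\{c(\xi,\gamma)\mid\xi\in B\}$ is infinite for all sufficiently large
$\gamma<\kappa$.

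\medskip
\noindent
{\bf Theorem~\ref{exact}.} Suppose that $0^\sharp$ does not exist. Let $\kappa$
be weakly compact, $\alpha<\kappa^+$ and $\tau<\kappa$. Then
$P(\kappa,\alpha,\tau)$ holds iff $\tau<\omega$ or $\alpha<\kappa^\omega$.

\medskip
\noindent
So Chudnovsky's assertion is not a theorem of ZFC, provided that a weakly
compact cardinal is consistent. Replacing weak compactness by a stronger
property compatible with $V=L$ does not repair it. Known results on the
positive side then show that the question is independent of ZFC, relative to
large cardinals (Corollary~\ref{indep}).

\medskip
\noindent
The embeddings we use resemble those in Villaveces' work on unfoldable cardinals [Vi 98]. He
recasts tall end elementary extensions of structures $(V_\mu,\in,S)$ as
embeddings of transitive models of size $\mu$ that send their critical point
$\mu$ high. He also uses chains of such extensions to explore the border
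between $V=L$ and the existence of indiscernibles. Our colouring is defined
as follows. In $L$, a pair $(\xi,\gamma)$ determines an embedding that unfolds
some $\mu\leq\gamma$ up to $\kappa$, and these embeddings form chains as $\xi$
grows. Along a chain, the part of the derived measure seen so far can be
captured by a later domain at most $\omega$ times, since one more capture
would produce indiscernibles (Proposition~\ref{short}). Between two captures,
the height of the next one is known in advance. We colour $\xi$ by the length
of a walk down from that height.

\medskip
\noindent
Several tools are borrowed. The walks, and their connection with the
Milner--Rado paradox [MiRa 65], are Todorcevic's [To 07]. The hulls in
Section~\ref{canonical} are of the kind used to prove $\diamondsuit^+$ in $L$.
Proposition~\ref{short} is proved by Rowbottom's argument; its counterpart for
the filter games of Holy and Schlicht [HoSc 18] appears in Nielsen and Welch
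[NiWe 19].

\medskip
\noindent
The table gives the status of $P(\kappa,\alpha,\tau)$ for weakly compact
$\kappa$. The entry in boldface is the new one.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $\tau<\omega$ & $\omega\leq\tau<\kappa$\\
\hline
$\alpha<\kappa^\omega$ & holds & holds\\
\hline
$\kappa^\omega\leq\alpha<\kappa^+$ & holds &
 {\bf fails if $0^\sharp$ does not exist}\\
 & & holds if $\kappa$ is weakly measurable\\
\hline
\end{tabular}
\end{center}

\noindent
A word on notation. The powers $\kappa^n$ and $\kappa^\omega$ are always
ordinal powers. $ZF^-$ is $ZF$ without Power Set, formulated with Collection.
{\it In Sections 1 and 2 we work inside $L$.}

\section{Walks in L.}

\begin{definition}
Let $\mu$ be an uncountable cardinal. An ordinal $\beta<\mu^+$ is a
{\bf $\mu$-level} iff $L_\beta\models ZF^-$ and $\mu$ is the largest cardinal
of $L_\beta$.
\end{definition}

\noindent
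The $\mu$-levels are unbounded in $\mu^+$, as one sees by taking transitive
elementary submodels of $L_{\mu^+}$. The only fine structure we need is
Jensen's canonical square sequence.

\begin{fact}[Jensen {[Je 72, Section 5]}; see also {[FrKo 97]}]\label{square}
For each uncountable cardinal $\mu$ there are sets $C^\mu_\alpha$, for limit
$\alpha$ with $\mu<\alpha<\mu^+$, such that
\begin{description}
\item[ i ] $C^\mu_\alpha\subseteq(\mu,\alpha)$ is club in $\alpha$, of order
type at most $\mu$;
\item[ ii ] if $\bar\alpha<\alpha$ is a limit point of $C^\mu_\alpha$, then
$C^\mu_{\bar\alpha}=C^\mu_\alpha\cap\bar\alpha$;
\item[ iii ] a single formula, independent of $\mu$ and $\beta$,defines $\langle C^\mu_\alpha\mid\mu<\alpha<\beta\rangle$ over $L_\beta$ for
every $\mu$-level $\beta$.
\end{description}
\end{fact}

\noindent
Clause {\bf iii} is the usual locality of the construction: $C^\mu_\alpha$ is
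computed, by an absolute recipe, from the first level of $L$ over which
$\alpha$ becomes singular.

\medskip
\noindent
Put $C^\mu_{\alpha+1}=\{\alpha\}$. For $\mu<\xi\leq\alpha<\mu^+$, the
{\bf length of the walk} from $\alpha$ to $\xi$ is given by
$w_\mu(\xi,\xi)=0$ and
$$w_\mu(\xi,\alpha)=w_\mu\bigl(\xi,\min(C^\mu_\alpha\setminus\xi)\bigr)+1
\qquad\mbox{for }\xi<\alpha.$$
By {\bf iii}, if $\delta$ is a $\mu$-level, $\beta$ is a $\kappa$-level and
$\pi:L_\delta\to L_\beta$ is elementary, then
\begin{equation}\label{pres}
w_\kappa(\pi(\xi),\pi(\alpha))=w_\mu(\xi,\alpha)\qquad
\mbox{for }\mu<\xi\leq\alpha<\delta.
\end{equation}
We include proofs of the two standard properties of walks that we use.

\begin{lemma}\label{thin}
The set $F_n(\alpha)=\{\xi\in(\mu,\alpha]\mid w_\mu(\xi,\alpha)\leq n\}$ has
order type at most $\mu^n+1$.
\end{lemma}

\pf By induction on $n$; the case $n=0$ is trivial. Sort the elements
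$\xi<\alpha$ of $F_{n+1}(\alpha)$ according to
$\eta=\min(C^\mu_\alpha\setminus\xi)$. The pieces are consecutive, they are
ordered like a subset of $C^\mu_\alpha$, and the piece of $\eta$ is contained
in $F_n(\eta)$. So their union has order type at most
$(\mu^n+1)\cdot\mu=\mu^{n+1}$. \eop

\begin{lemma}\label{above}
Let $\mu<\alpha\leq\nu<\mu^+$, with $\alpha$ a limit. Then
$w_\mu(\xi,\nu)\geq w_\mu(\xi,\alpha)$ for all sufficiently large
$\xi<\alpha$.
\end{lemma}

\pf By induction on $\nu$; we may assume $\nu>\alpha$. If
$C^\mu_\nu\cap\alpha$ is unbounded in $\alpha$, then it equals $C^\mu_\alpha$.
The two walks then take their first step to the same ordinal, and so have the
same length. Otherwise, for all large $\xi<\alpha$ the walk from $\nu$ steps
first to $\nu'=\min(C^\mu_\nu\setminus\alpha)$. Since $\alpha\leq\nu'<\nu$, the
induction hypothesis applies. \eop

\section{Unfoldings in L.}

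\noindent
Fix an inaccessible cardinal $\kappa$.

\subsection{How often can an unfolding capture its own measure?}

\begin{definition}
Let $\mu<\kappa$ be an uncountable cardinal. An {\bf unfolding of $\mu$} is an
elementary embedding $\pi:L_\delta\to L_\beta$ with critical point $\mu$, where
$\delta$ is a $\mu$-level and $\beta$ is a $\kappa$-level. Its {\bf measure} is
$$U_\pi=\{X\in L_\delta\mid X\subseteq\mu\mbox{ and }\mu\in\pi(X)\}.$$
\end{definition}

\noindent
Necessarily $\pi(\mu)=\kappa$, so these are embeddings of the form considered
in [Vi 98, Theorem 4.1]. For each $S\subseteq\mu$ in $L_\delta$, the structure
$(L_\kappa,\in,\pi(S))$ is an end elementary extension of $(L_\mu,\in,S)$. We
do not assume that $\mu$ is regular, although $L_\delta$ believes that it is.

The measure $U_\pi$ is an ultrafilter on ${\cal P}(\mu)\cap L_\delta$, and its
members are unbounded in $\mu$. It is closed under diagonal intersections of
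sequences that belong to $L_\delta$.

\begin{definition}\label{stages}
The {\bf stages} $\nu^\pi_i$ ($i\leq\omega+1$) of an unfolding
$\pi:L_\delta\to L_\beta$ of $\mu$ are defined by the following recursion, for
as long as it applies.
\begin{description}
\item[ i ] If $\mu$ is regular, $\nu^\pi_0$ is the least $\mu$-level. If $\mu$
is singular, it is the least $\mu$-level $\nu$ such that $\mu$ is singular in
$L_\nu$.
\item[ ii ] If $i\leq\omega$ and $\nu^\pi_i<\delta$, then $\nu^\pi_{i+1}$ is
the least $\mu$-level $\nu>\nu^\pi_i$ such that
$U_\pi\cap L_{\nu^\pi_i}\in L_\nu$.
\item[ iii ] If $\nu^\pi_i$ is defined for all $i<\omega$, then
$\nu^\pi_\omega=\sup_{i<\omega}\nu^\pi_i$.
\end{description}
\end{definition}

\noindent
The required levels exist, because every subset of a member of $L_{\mu^+}$ lies
in $L_{\mu^+}$. A stage may well be larger than $\delta$. What matters is that
no extension of $\pi$ can change it.

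\begin{lemma}\label{agree}
Let $\pi\subseteq\pi'$ be unfoldings of $\mu$. If $\nu^\pi_i$ is defined, then
so is $\nu^{\pi'}_i$, and the two are equal.
\end{lemma}

\pf Let $L_\delta$ be the domain of $\pi$. Then $U_\pi=U_{\pi'}\cap L_\delta$,
and the recursion for $\pi$ only consults the sets $U_\pi\cap L_\nu$ with
$\nu<\delta$. \eop

\begin{proposition}\label{short}
Let $\pi:L_\delta\to L_\beta$ be an unfolding of $\mu$. Every $\zeta<\delta$
lies below some stage of $\pi$.
\end{proposition}

\pf Suppose not, and drop the index $\pi$. Then $\nu_i$ is defined and less
than $\delta$ for every $i\leq\omega+1$. Since $\nu_0<\delta$ and $\mu$ is
regular in $L_\delta$, the cardinal $\mu$ is really regular. Let
$M=L_{\nu_\omega}$.

\medskip
\noindent
{\bf Claim:} For $1\leq n<\omega$, every $f:[\mu]^n\to2$ in $M$ has a
homogeneous set in $U\cap M$.

\medskip
\noindent
This is clear for $n=1$. Let $f:[\mu]^{n+1}\to2$ belong to $L_{\nu_i}$, where
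$i<\omega$. For $a\in[\mu]^n$, let $g(a)$ be the colour for which
$$X_a=\{\eta<\mu\mid\eta>\max a\mbox{ and }f(a\cup\{\eta\})=g(a)\}$$
belongs to $U$. Both $g$ and $\langle X_a\mid a\in[\mu]^n\rangle$ are defined
from $f$ and $U\cap L_{\nu_i}$, so they belong to $L_{\nu_{i+1}}$. Hence so
does
$$X=\{\eta<\mu\mid\eta\in X_a\mbox{ for all }a\in[\eta]^n\}.$$
We have $X\in U$, since $\pi$ fixes each $a\in[\mu]^n$ and $\mu\in\pi(X_a)$. By
induction, $g$ has a homogeneous set $H\in U\cap M$. Then $H\cap X$ is
homogeneous for $f$, which proves the Claim.

\medskip
\noindent
Now $U\cap M\in L_{\nu_{\omega+1}}\subseteq L_\delta$, and $\mu$ is the largest
cardinal of $L_\delta$. So $L_\delta$ contains an enumeration of $U\cap M$ of
length $\mu$. Its diagonal intersection $Y$ is in $U$, and is therefore
unbounded in $\mu$. Every member of $U\cap M$ contains a final segment of $Y$.

For each formula $\varphi(x_1,\dots,x_n)$, colour $[\mu]^n$ by the truth value
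of $\varphi$ in $L_\mu$. This colouring is in $M$, so by the Claim it is
constant on a final segment of $Y$. There are countably many formulas, and
$\mu$ is regular and uncountable. Hence some final segment of $Y$ is an
uncountable set of indiscernibles for $L_\mu$. By Silver's theorem (see
[Jec 03, Chapter 18]), such a set yields $0^\sharp$. This is impossible in $L$.
\hfill$\Box_{\ref{short}}$

\medskip
\noindent
For $\zeta<\delta$, let $i^\pi(\zeta)$ be the least $i$ with $\zeta<\nu^\pi_i$.
It is either finite or equal to $\omega+1$. By Lemma~\ref{agree}, neither this
index nor the corresponding stage changes when $\pi$ is extended.

\subsection{Canonical chains.}\label{canonical}

\noindent
For a $\kappa$-level $\beta$ and $\mu\leq\kappa$, let $H_\beta(\mu)$ be the set
of elements definable in $L_\beta$ from ordinals below $\mu$. It is an
elementary submodel of $L_\beta$, and it contains $\kappa$. Let
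$${\cal S}=\{\beta\mid\beta\mbox{ is a $\kappa$-level and }
H_\beta(\kappa)=L_\beta\}.$$

\begin{lemma}
${\cal S}$ is unbounded in $\kappa^+$.
\end{lemma}

\pf Let $H$ be the set of elements definable in $L_{\kappa^+}$ from ordinals
below $\kappa$. It is a transitive elementary submodel of size $\kappa$, so
$H=L_\beta$ for some $\beta\in{\cal S}$. The set ${\cal S}$ is definable over
$L_{\kappa^+}$ without parameters. If it were bounded, its supremum would
belong to $H$ and so be less than $\beta$, a contradiction. \eop

\noindent
For $\beta\in{\cal S}$, the set
$$E_\beta=\{\mu<\kappa\mid\mu\mbox{ is an uncountable cardinal and }
H_\beta(\mu)\cap\kappa=\mu\}$$
is club in $\kappa$. For $\mu\in E_\beta$, let $\pi_{\beta,\mu}$ be the inverse
of the transitive collapse of $H_\beta(\mu)$. By condensation, it is an
unfolding of $\mu$.

\begin{lemma}\label{chain}
Let $\beta<\beta'$ be in ${\cal S}$, let $\mu\in E_{\beta'}$, and suppose that
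$\beta\in H_{\beta'}(\mu)$. Then $\mu\in E_\beta$ and
$\pi_{\beta,\mu}\subseteq\pi_{\beta',\mu}$.
\end{lemma}

\pf The structure $L_\beta$ and its satisfaction relation belong to
$H_{\beta'}(\mu)$, so $H_\beta(\mu)\subseteq H_{\beta'}(\mu)$. Conversely, let
$x\in H_{\beta'}(\mu)\cap L_\beta$. As $\beta\in{\cal S}$, the model
$L_{\beta'}$ sees that $x$ is definable in $L_\beta$ from ordinals below
$\kappa$. By elementarity these ordinals can be taken in
$H_{\beta'}(\mu)\cap\kappa=\mu$. Thus
$H_\beta(\mu)=H_{\beta'}(\mu)\cap L_\beta$. Since $L_\beta$ is transitive and
contains $\kappa$, both conclusions follow. \eop

\section{The Colouring.}

\noindent
We now return to $V$. The objects introduced in Sections 1 and 2 keep the
meaning they have in $L$.

\begin{theorem}\label{main}
Let $\kappa$ be inaccessible, with $(\kappa^+)^L=\kappa^+$. There is
$c:\kappa^+\times\kappa\to\omega$ such that, whenever $B\subseteq\kappa^+$ has
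order type $\kappa^\omega$, the set $\{c(\xi,\gamma)\mid\xi\in B\}$ is infinite
for all sufficiently large $\gamma<\kappa$. In particular,
$$\binom{\kappa^+}{\kappa}\not\to\binom{\kappa^\omega}{\kappa}_\omega.$$
\end{theorem}

\pf We first define $c$. Let $\kappa<\xi<\kappa^+$ and $\gamma<\kappa$. Let
$\beta(\xi)$ be the least element of ${\cal S}$ above $\xi$, and let
$$\mu(\xi,\gamma)=\max\bigl(E_{\beta(\xi)}\cap(\gamma+1)\bigr),$$
provided that the set on the right is nonempty. Suppose that
$\mu=\mu(\xi,\gamma)$ is defined and that $\xi$ is in the range of
$\pi=\pi_{\beta(\xi),\mu}$. Let $\bar\xi=\pi^{-1}(\xi)$ and $i=i^\pi(\bar\xi)$.
Then $\mu<\bar\xi<\nu^\pi_i<(\mu^+)^L$, and we put
$$c(\xi,\gamma)=\left\{\begin{array}{ll}
w_\mu(\bar\xi,\nu^\pi_i)+i&\mbox{if }i<\omega,\\[2pt]
w_\mu(\bar\xi,\nu^\pi_i)&\mbox{if }i=\omega+1.
\end{array}\right.$$
All other pairs receive the colour $0$.

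Let $B\subseteq\kappa^+$ have order type $\kappa^\omega$. It need not be
constructible. After removing an initial segment, we may assume that
$\min B>\kappa$. The argument has three steps.

\medskip
\noindent
{\bf Step 1: a countable witness.} Choose sets $B_n\subseteq B$ of order type
$\kappa^{n+1}\cdot\omega$, for $n<\omega$, such that $\alpha_n=\sup B_n$ is
less than $\min B_{n+1}$. Every nonempty final segment of $B_n$ has order type
greater than $\kappa^n+1$. By Lemma~\ref{thin}, it contains some $\xi$ with
$w_\kappa(\xi,\alpha_n)>n$. Since $\alpha_n$ has cofinality $\omega$, there is
a countable $s_n\subseteq B_n$, cofinal in $\alpha_n$, such that
\begin{equation}\label{thick}
w_\kappa(\xi,\alpha_n)>n\qquad\mbox{for all }\xi\in s_n.
\end{equation}
Let $W_n=s_n\cup\{\alpha_n\}$ and $W=\bigcup_{n<\omega}W_n$. Then $W\cap B$ is
cofinal in $W$, and every nonempty final segment of $W$ contains $W_n$ for all
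large $n$.

The set $W$ is countable, each $E_{\beta(\xi)}$ is club in the regular cardinal
$\kappa$, and $L_\beta=\bigcup_{\mu<\kappa}H_\beta(\mu)$ for
$\beta\in{\cal S}$. So there is $\gamma_0\in\bigcap_{\xi\in W}E_{\beta(\xi)}$
such that, for all $\xi,\xi'\in W$,
\begin{description}
\item[ a ] $\xi\in H_{\beta(\xi)}(\gamma_0)$;
\item[ b ] if $\beta(\xi)<\beta(\xi')$, then
$\beta(\xi)\in H_{\beta(\xi')}(\gamma_0)$.
\end{description}
Fix any $\gamma$ with $\gamma_0\leq\gamma<\kappa$. We show that
$c(\cdot,\gamma)$ is unbounded on $W\cap B$.

\medskip
\noindent
{\bf Step 2: a single chain of unfoldings.} For $\xi\in W$, the ordinal
$\mu(\xi,\gamma)$ is defined and at least $\gamma_0$. By {\bf a}, the colour
$c(\xi,\gamma)$ is given by the displayed formula.

Let $\xi<\xi'$ be in $W$. Then $\mu(\xi',\gamma)\in E_{\beta(\xi)}$. This is
trivial if $\beta(\xi)=\beta(\xi')$, and otherwise it follows from {\bf b} and
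Lemma~\ref{chain}. Hence $\mu(\xi',\gamma)\leq\mu(\xi,\gamma)$. So the function
$\xi\mapsto\mu(\xi,\gamma)$ is non-increasing on $W$, and it has a constant
value $\mu$ on a nonempty final segment $W'$ of $W$.

For $\xi\in W'$, write $\pi_\xi=\pi_{\beta(\xi),\mu}$. By {\bf b} and
Lemma~\ref{chain} again,
$$\pi_\xi\subseteq\pi_{\xi'}\qquad\mbox{for }\xi<\xi'\mbox{ in }W'.$$
Consequently $\bar\xi=\pi_\xi^{-1}(\xi)$ is also the preimage of $\xi$ under
every later $\pi_{\xi'}$, and it increases with $\xi$. By Lemma~\ref{agree},
the unfoldings $\pi_\xi$ agree on their stages wherever these are defined, so
we may denote the stages simply by $\nu_i$. It follows that
$i(\xi)=i^{\pi_\xi}(\bar\xi)$ is a non-decreasing function from $W'$ into
$\omega\cup\{\omega+1\}$.

\medskip
\noindent
{\bf Step 3: the colours are unbounded.} Suppose first that $i(\xi)$ is not
eventually constant on $W'$. Then its values are finite and unbounded. Since
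$c(\xi,\gamma)\geq i(\xi)$ and $W'\cap B$ is cofinal in $W'$, we are done.

Otherwise $i(\xi)$ has a constant value $i$ on a nonempty final segment of
$W'$. Let $n$ be any integer so large that this segment contains $W_n$, and let
$\pi=\pi_{\alpha_n}$. The range of $\pi$ contains $s_n$, which is cofinal in
$\alpha_n$. Therefore $\{\bar\xi\mid\xi\in s_n\}$ is cofinal in the limit
ordinal $\bar\alpha_n=\pi^{-1}(\alpha_n)$. Moreover $\bar\alpha_n<\nu_i$. By
Lemma~\ref{above}, there is $\xi\in s_n$ with
$w_\mu(\bar\xi,\nu_i)\geq w_\mu(\bar\xi,\bar\alpha_n)$. Using (\ref{pres}) and
(\ref{thick}), we get
$$c(\xi,\gamma)\ \geq\ w_\mu(\bar\xi,\nu_i)\ \geq\ w_\mu(\bar\xi,\bar\alpha_n)
\ =\ w_\kappa(\xi,\alpha_n)\ >\ n.$$
As $n$ can be arbitrarily large, $c(\cdot,\gamma)$ is unbounded on $W\cap B$.

\medskip
\noindent
Finally, every $A\subseteq\kappa$ of size $\kappa$ contains some
$\gamma\geq\gamma_0$, so $c$ is not constant on $B\times A$.
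\hfill$\Box_{\ref{main}}$

\medskip
\noindent
{\bf Remark:} At a weakly compact $\kappa$, `infinitely many colours' cannot be
improved to `all colours'. Indeed, apply Fact~\ref{jones} to the parity of $c$.
This gives $B$ of order type $\kappa^\omega$ and $A$ of size $\kappa$ such that
$c$ omits infinitely many colours on $B\times A$.

\section{How Strong is the Relation?}

\subsection{Without $0^\sharp$.}

\begin{theorem}\label{exact}
Suppose that $0^\sharp$ does not exist. Let $\kappa$ be weakly compact,
$\alpha<\kappa^+$ and $\tau<\kappa$. Then $P(\kappa,\alpha,\tau)$ holds iff
$\tau<\omega$ or $\alpha<\kappa^\omega$.
\end{theorem}

\pf One direction is Fact~\ref{jones}. For the other, by Theorem~\ref{main} it
is enough to see that $(\kappa^+)^L=\kappa^+$. This is a well-known observation
of Kunen. If it failed, then ${\cal P}(\kappa)\cap L$ would have size $\kappa$.
By weak compactness, some nonprincipal $\kappa$-complete filter on $\kappa$
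would measure all its members. The resulting ultrapower of $L$ would be
well-founded, giving a nontrivial elementary embedding of $L$ into itself, and
hence $0^\sharp$ (see [Jec 03, Chapter 18]). \eop

\noindent
In particular, $P(\kappa,\kappa^\omega,\omega)$ fails in $L$ at every
unfoldable cardinal and at every ineffable cardinal.

\subsection{With larger cardinals.}

\noindent
An inaccessible $\kappa$ is {\bf weakly measurable} [Sc 11] iff every family of
$\kappa^+$ subsets of $\kappa$ is measured by a nonprincipal $\kappa$-complete
filter on $\kappa$. The next result is essentially Hajnal's theorem (compare
[Jo 06]). We give the proof to make clear that it needs only this hypothesis.

\begin{proposition}\label{positive}
If $\kappa$ is weakly measurable, then $P(\kappa,\alpha,\tau)$ holds for all
$\alpha<\kappa^+$ and $\tau<\kappa$.
\end{proposition}

\pf We may assume $\alpha\geq\kappa$. Given $c$, let $F$ be a filter as in the
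definition that measures all the sets $\{\gamma\mid c(\xi,\gamma)=t\}$. There
are a colour $t$ and an unbounded $I\subseteq\kappa^+$ such that
$X_\xi=\{\gamma\mid c(\xi,\gamma)=t\}$ is in $F$ for all $\xi\in I$.

For $s\in[\kappa]^{<\kappa}$, let $I_s=\{\xi\in I\mid s\subseteq X_\xi\}$.
There are only $\kappa$ such $s$, so some $\xi^*\in I$ lies in no bounded
$I_s$. Thus $I_s$ is unbounded for every $s\in[X_{\xi^*}]^{<\kappa}$. Choose an
increasing sequence $\langle\delta_\zeta\mid\zeta\leq\alpha\rangle$ in
$\kappa^+$ such that each of these sets $I_s$ meets each interval
$[\delta_\zeta,\delta_{\zeta+1})$. List these intervals without repetition as
$\langle J_u\mid u<\kappa\rangle$. By recursion on $u<\kappa$, pick
$$\xi_u\in J_u\cap I_{\{\gamma_v\mid v<u\}}\qquad\mbox{and}\qquad
\gamma_u\in X_{\xi^*}\cap\bigcap_{v\leq u}X_{\xi_v},$$
with $\gamma_u$ different from the earlier $\gamma_v$. Then
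$\{\xi_u\mid u<\kappa\}$ has order type $\alpha$, and $c(\xi_u,\gamma_v)=t$ for
all $u,v<\kappa$. \eop

\begin{corollary}\label{indep}
Relative to large cardinals, the statement `$P(\kappa,\alpha,\omega)$ holds for
every weakly compact $\kappa$ and every $\alpha<\kappa^+$' is independent of
ZFC $+$ `there is a weakly compact cardinal'.
\end{corollary}

\pf If there is a weakly compact cardinal, the statement fails in $L$ by
Theorem~\ref{exact}. In the other direction, Cody, Gitik, Hamkins and Schanker
[CGHS 15] obtain from large cardinals a model in which the least weakly compact
cardinal is weakly measurable. Cut this model off at its second weakly compact
cardinal, if there is one, and apply Proposition~\ref{positive}. \eop

\noindent
We do not know the exact consistency strength of
$P(\kappa,\kappa^\omega,\omega)$ at a weakly compact $\kappa$. By
Theorem~\ref{exact} it is at least that of $0^\sharp$. It is less than that of
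a measurable cardinal. To see this, let $N$ be the ultrapower of $V$ by a
measure on $\kappa$. Since $N$ is closed under $\kappa$-sequences, $\kappa$ is
weakly compact in $N$ and satisfies the relation there. So the same is true, in
$V$, of unboundedly many cardinals below $\kappa$.

\medskip
\noindent
The proof of Proposition~\ref{short} gives no contradiction in an inner model
that has indiscernibles. This suggests the following.

\begin{question}
Does every Ramsey cardinal $\kappa$ satisfy $P(\kappa,\kappa^\omega,\omega)$?
If some weakly compact cardinal satisfies it, must there be an inner model with
a Ramsey cardinal?
\end{question}

\bigskip
\noindent
{\Large\bf References.}
\begin{description}
\item[(BaHa 01)] {\sc Baumgartner, J., Hajnal, A.} {\it Polarized partition
relations}, J. Symbolic Logic 66, 2001, 811--821.
\item[(Ch 75)] {\sc Chudnovsky, G.} {\it Combinatorial properties of compact
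cardinals}, in Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10,
1975, 289--306.
\item[(CGHS 15)] {\sc Cody, B., Gitik, M., Hamkins, J.D., Schanker, J.} {\it
The least weakly compact cardinal can be unfoldable, weakly measurable and
nearly $\theta$-supercompact}, Arch. Math. Logic 54, 2015, 491--510.
\item[(FrKo 97)] {\sc Friedman, S.D., Koepke, P.} {\it An elementary approach
to the fine structure of $L$}, Bull. Symbolic Logic 3, 1997, 453--468.
\item[(Ha 70)] {\sc Hajnal, A.} {\it On some combinatorial problems involving
large cardinals}, Fund. Math. 69, 1970, 39--53.
\item[(HaLa 10)] {\sc Hajnal, A., Larson, J.} {\it Partition relations}, in
Handbook of Set Theory, Springer, 2010, 129--213.
\item[(HoSc 18)] {\sc Holy, P., Schlicht, P.} {\it A hierarchy of Ramsey-like
cardinals}, Fund. Math. 242, 2018, 49--74.
\item[(Jec 03)] {\sc Jech, T.} {\it Set Theory}, third edition, Springer, 2003.
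\item[(Je 72)] {\sc Jensen, R.} {\it The fine structure of the constructible
hierarchy}, Ann. Math. Logic 4, 1972, 229--308.
\item[(Jo 06)] {\sc Jones, A.} {\it A polarized partition relation for weakly
compact cardinals using elementary substructures}, J. Symbolic Logic 71, 2006,
1342--1352.
\item[(Ka 78)] {\sc Kanamori, A.} {\it Some combinatorics involving
ultrafilters}, Fund. Math. 100, 1978, 145--155.
\item[(MiRa 65)] {\sc Milner, E., Rado, R.} {\it The pigeon-hole principle for
ordinal numbers}, Proc. London Math. Soc. (3) 15, 1965, 750--768.
\item[(NiWe 19)] {\sc Nielsen, D., Welch, P.} {\it Games and Ramsey-like
cardinals}, J. Symbolic Logic 84, 2019, 408--437.
\item[(Sc 11)] {\sc Schanker, J.} {\it Weakly measurable cardinals}, Math.
Logic Quarterly 57, 2011, 266--280.
\item[(To 07)] {\sc Todorcevic, S.} {\it Walks on Ordinals and Their
Characteristics}, Birkh\"auser, 2007.
\item[(Vi 98)] {\sc Villaveces, A.} {\it Chains of end elementary extensions of
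models of set theory}, J. Symbolic Logic 63, 1998, 1116--1136;
arXiv:math/9611209.
\item[(Wo 80)] {\sc Wolfsdorf, K.} {\it Der Beweis eines Satzes von
G.~Choodnovsky}, Arch. Math. Logik Grundlag. 20, 1980, 161--171.
\end{description}

\end{document}
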